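\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ad}{\mathcal A^d}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Complex germs in a real analytic set]{Complex germs in a real analytic set:\\ a short proof of semianalyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Adamus, Randriambololona and Shafikov, the points at which a real analytic set in $\C^n$ contains a $d$-dimensional complex analytic germ form a closed semianalytic set, which is semialgebraic in the algebraic case. We give a short proof, based on comparing the local dimensions of intersections of $n$ and of $n+1$ Segre varieties.
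\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:intro}

A real analytic set $X$ in $\C^n$ may contain complex analytic germs of positive dimension, and many questions about holomorphic mappings into $X$ depend on where these germs lie. When $X$ is compact there are none, by a theorem of Diederich and Forn\ae ss \cite{df}. In general, the points through which such a germ passes form a closed set, as was shown by D'Angelo \cite{da} and by Diederich and Mazzilli \cite{dm}. The structure of this set was determined by Adamus, Randriambololona and Shafikov. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Thm.\,1.1]{ars}}]
\label{t:1}
Let $\Omega\subset\C^n$ be open, and let $X\subset\Omega$ be closed and real analytic. For each $d\in\N$, the set
\[
\Ad=\{p\in X:\ \text{the germ $X_p$ contains a complex analytic germ of dimension $d$}\}
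\]
is closed and semianalytic in $\Omega$. It is semialgebraic in $X$ when $X$ is real algebraic.
\end{theorem}

The set $\Ad$ need not be real analytic, as an example of Meylan, Mir and Zaitsev shows (see \cite[\S\,1]{ars}).

In \cite{ars}, the points of $\Ad$ are detected by finite configurations called $\kappa$-grids. The integer $\kappa$ depends on a defining function of $X$, and it takes several steps to produce. The complement theorem for subanalytic sets and the uniform bound on connected components of their fibres give a bound on the number of irreducible components in an analytic family. A well-ordering argument then gives a uniform Noetherian property, and an induction on fibres of projections shows that a $\kappa$-grid forces a $d$-dimensional germ. We replace all these steps by one explicit family of sets, whose properties are established in the three short lemmas of Section~\ref{sec:family}. Subanalytic sets and bounds on numbers of components play no role. The main tools are the Cartan--Remmert theorem on fibre dimension and the decomposition of a semianalytic set into manifolds on which a projection has constant rank.

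To describe the family, fix a point of $X$. A sum of squares of local equations of $X$ gives a polydisc $U\subset\Omega$ centred at this point and a power series $\vr(z,\overline w)$, convergent for $z,w\in U$ and real-valued for $z=w$, such that
\begin{equation}
\label{e:df}
X\cap U=\{z\in U:\vr(z,\overline z)=0\}\,.
\end{equation}
We allow $U=\C^n$. The \emph{Segre variety} of $w\in U$ is $S_w=\{z\in U:\vr(z,\overline w)=0\}$. For a tuple $a=(a_1,\dots,a_k)\in U^k$, put
\[
S_a=S_{a_1}\cap\dots\cap S_{a_k}\,.
\]
We write $\dim_zZ$ for the complex dimension at $z$ of a complex analytic set $Z$, with $\dim_zZ=-1$ if $z\notin Z$. Submanifolds are non-empty and of pure dimension, but need not be closed.

\begin{definition}
\label{def:W}
For $a\in U^n$, let
\[
W_a=\{z\in S_a:\ \dim_z(S_a\cap S_z)=\dim_zS_a\}\,,
\]
and let $W=\{(a,z)\in U^n\times U:z\in W_a\}$.
\end{definition}

The following criterion takes the place of the grid criterion \cite[Thm.\,1.4]{ars}, which is neither used nor reproved here.

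\begin{theorem}
\label{t:2}
Let $U$ and $\vr$ be as in \eqref{e:df}, and let $1\leq d\leq n$. For a point $p\in U$, the following are equivalent:
\begin{enumerate}[{\rm (}i\,{\rm )}]
\item $p\in\Ad$.
\item For every open ball $B\subset U$ centred at $p$, there is $a\in B^n$ such that $W_a\cap B$ contains a real submanifold of dimension $2d$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:credit}
The closest precursor of Definition~\ref{def:W} is Zaitsev's algorithm for finding analytic discs in a real submanifold \cite[\S\,6]{z}. It uses the sets $\{z\in S_a:S_a\subset S_z\}$, for tuples $a$ of a fixed length, and Lemmas~\ref{lem:in} and~\ref{lem:catch} below are counterparts of the two halves of \cite[Prop.\,6.1]{z}. We relax the inclusion $S_a\subset S_z$ to an equality of local dimensions, so that semianalytic dependence on $a$ follows from the Cartan--Remmert theorem. That theorem is applied in a similar way to the function $\dim_zS_z$ by Lebl \cite[\S\,4]{lebl}. From \cite{ars} we keep two ideas: proving closedness by a limit of analytic subsets of a fixed neighbourhood, and recovering $\Ad$ by intersecting the closure of a semianalytic set with a diagonal. No result of these three papers is assumed.
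\end{remark}

Since $\mathcal A^0=X$, and $\Ad=\varnothing$ for $d>n$, we assume throughout that $1\leq d\leq n$.

\section{Segre Varieties}
\label{sec:segre}

\begin{remark}
\label{rem:complex}
We shall use the following textbook facts about a complex analytic subset $Z$ of an open set $D\subset\C^N$ (see \cite{c} or \cite{wh}).

(1) Arbitrary intersections and locally finite unions of analytic subsets of $D$ are analytic. The irreducible components of $Z$ form a locally finite family. An irreducible analytic set has pure dimension, and its proper analytic subsets have smaller dimension.

(2) The function $z\mapsto\dim_zZ$ is upper semicontinuous. If $Z$ contains a real submanifold of dimension $2d$ through $z$, then $\dim_zZ\geq d$. If $Z$ is compact, then it is finite.

(3) Let $0\leq k\leq\dim_zZ$. Then $\dim_z(Z\cap L)\geq\dim_zZ-k$ for every complex affine subspace $L$ of codimension $k$ through $z$, with equality for some $L$. In particular, a germ of dimension at least $d$ contains one of dimension exactly $d$.

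(4) (Cartan--Remmert; see \cite[Ch.\,7, Thm.\,9F]{wh}.) If $f:Z\to\C^m$ is holomorphic and $l\geq0$, then $\{z\in Z:\dim_zf^{-1}(f(z))\geq l\}$ is an analytic subset of $D$.
\end{remark}

For $A\subset U$, let
\[
S(A)=\{z\in U:\vr(z,\overline w)=0\ \text{ for all }w\in A\}\,.
\]
This is a complex analytic subset of $U$, and the operation $S$ reverses inclusions. As $\vr(z,\overline z)$ is real, we have $\vr(w,\overline z)=\overline{\vr(z,\overline w)}$. Hence, for $A,A'\subset U$,
\begin{equation}
\label{e:sym}
A\subset S(A')\ \Longleftrightarrow\ A'\subset S(A)\,.
\end{equation}
By \eqref{e:df}, we also have
\begin{equation}
\label{e:inX}
A\cap S(A)\subset X\,.
\end{equation}
Call $A$ \emph{isotropic} if $A\subset S(A)$, that is, if $\vr(z,\overline w)=0$ for all $z,w\in A$. Isotropic sets lie in $X$. The next lemma goes back to Diederich and Forn\ae ss.

\begin{lemma}[{cf.\ \cite{df}, \cite{dm}, \cite[\S\,2]{ars}}]
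\label{lem:iso}
\ 
\begin{enumerate}
\item Every isotropic set is contained in an isotropic complex analytic subset of~$U$.
\item Every neighbourhood of a point of $\Ad\cap U$ contains an isotropic complex submanifold of dimension $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A$ be isotropic, and put $Y=S(S(A))$. By \eqref{e:sym}, $A\subset Y$ and $S(A)\subset S(Y)$. Applying $S$ to $A\subset S(A)$ gives $Y\subset S(A)$. Hence $Y\subset S(Y)$.

(2) A representative of a $d$-dimensional germ has regular points of dimension $d$ arbitrarily close to its base point. So the given neighbourhood contains a complex submanifold $\gamma(\Delta)\subset X\cap U$, where $\gamma$ is a holomorphic embedding of a polydisc $\Delta\subset\C^d$ centred at $0$. The series
\[
\vr(\gamma(s),\overline{\gamma(t)})=\sum_{\alpha,\beta}c_{\alpha\beta}\,s^\alpha\,\overline t^{\,\beta},\qquad s,t\in\Delta,
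\]
vanishes for $s=t$. Therefore all the $c_{\alpha\beta}$ are zero, and $\gamma(\Delta)$ is isotropic.
\end{proof}

\section{Closedness of the set $\Ad$}
\label{sec:closed}

As in \cite[Prop.\,3.2]{ars}, we pass to a limit of analytic subsets of $U$. Isotropy is preserved in the limit, so only the dimension needs to be checked, and one linear section suffices for this.

\begin{proposition}
\label{prop:closed}
The set $\Ad\cap U$ is closed in $U$.
\end{proposition}

\begin{proof}
Take a point of $U$ in the closure of $\Ad$, and translate it to the origin. By Lemma~\ref{lem:iso}, there are isotropic complex analytic subsets $Y_j$ of $U$ and points $p_j\to0$ with $\dim_{p_j}Y_j\geq d$. The functions $\delta_j=\operatorname{dist}(\,\cdot\,,Y_j)$ are $1$-Lipschitz, and $\delta_j(0)\to0$. By the Arzel\`a--Ascoli theorem, after passing to a subsequence, they converge locally uniformly to a continuous function $\delta$.

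The set $K=\{z\in U:\delta(z)=0\}$ contains $0$. Any $z,w\in K$ are limits of points $z_j,w_j\in Y_j$, whence $\vr(z,\overline w)=\lim\vr(z_j,\overline{w_j})=0$. Thus $K$ is isotropic, and by Lemma~\ref{lem:iso}\,(1) there is a complex analytic subset $Y$ of $U$ with $K\subset Y\subset X$. It remains to show that $\dim_0Y\geq d$.

Suppose that $k=\dim_0Y<d$. By Remark~\ref{rem:complex}\,(3), the origin is isolated in $Y\cap L$ for some linear subspace $L$ of codimension $k$. Choose an open ball $B\Subset U$ centred at $0$ such that the compact set $\Gamma=L\cap\partial B$ misses $Y$. Then $\delta$ has a positive minimum on $\Gamma$. Hence, for large $j$, the set $p_j+\Gamma$ misses $Y_j$, and $p_j+\overline B\subset U$. For such $j$,
\[
Y_j\cap(p_j+L)\cap(p_j+B)
\]
is a compact analytic subset of the ball $p_j+B$, and so it is finite. But its dimension at $p_j$ is at least $d-k>0$, by Remark~\ref{rem:complex}\,(3), a contradiction.
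\end{proof}

\section{Local dimension of intersections of Segre varieties}
\label{sec:family}

We now establish the three properties of the family $W$ on which the main theorems rest. Recall that a subset of a real analytic manifold is \emph{semianalytic} if, near every point of the manifold, it is a finite Boolean combination of sets $\{f=0\}$ and $\{f>0\}$ with $f$ real analytic. Finite Boolean combinations of semianalytic sets, and their preimages under real analytic maps, are clearly semianalytic.

\begin{lemma}
\label{lem:semi}
The set $W$ is semianalytic in $U^{n+1}$.
\end{lemma}

\begin{proof}
For $a\in U^k$ and $z\in U$, the condition $z\in S_a$ is given by equations holomorphic in $(\overline a,z)$. Apply Remark~\ref{rem:complex}\,(4) to the projection $(\overline a,z)\mapsto\overline a$ of their zero set. It shows that, for $l\geq0$, the set
\[
E_{k,l}=\{(a,z)\in U^k\times U:\dim_zS_a\geq l\}
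\]
is complex analytic in the variables $(\overline a,z)$, and hence is a real analytic subset of $U^{k+1}$. Now $S_a\cap S_z=S_{(a,z)}$, so that
\begin{equation}
\label{e:W}
W=\bigcup_{l=0}^n\,\bigl\{(a,z):\ ((a,z),z)\in E_{n+1,l}\ \text{ and }\ (a,z)\notin E_{n,l+1}\bigr\}\,.
\end{equation}
This set is semianalytic.
\end{proof}

\begin{lemma}
\label{lem:in}
For every $a\in U^n$, there is a complex analytic subset $C$ of $U$ such that $W_a\subset C\subset X$.
\end{lemma}

\begin{proof}
Let $C$ be the union of the sets $Z\cap S(Z)$, where $Z$ runs over the irreducible components of $S_a$. The union is locally finite, so $C$ is analytic, and $C\subset X$ by \eqref{e:inX}.

Let $z\in W_a$. Near $z$, the set $S_a$ is the union of its finitely many components through $z$. One of them, say $Z$, therefore satisfies
\[
\dim_z(Z\cap S_z)=\dim_z(S_a\cap S_z)=\dim_zS_a\geq\dim Z\,.
\]
As $Z$ is irreducible, it follows that $Z\subset S_z$. By \eqref{e:sym}, $z\in S(Z)$, and so $z\in C$.
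\end{proof}

\begin{lemma}
\label{lem:catch}
Let $Y\subset U$ be an isotropic complex submanifold of positive dimension. Then there is $a\in Y^n$ such that $W_a$ contains a non-empty open subset of $Y$.
\end{lemma}

\begin{proof}
For $k\geq1$, put
\[
m_k=\min\{\dim_zS_a:\ a\in Y^k,\ z\in Y\}\,.
\]
Appending a point to $a$ can only shrink $S_a$, and $Y\subset S_a$ for all $a\in Y^k$. Hence
\[
n\geq m_1\geq m_2\geq\dots\geq m_{n+1}\geq1\,,
\]
and so $m_k=m_{k+1}$ for some $k\leq n$. Choose $a\in Y^k$ and $q\in Y$ with $\dim_qS_a=m_k$. For all $z\in Y$ close to $q$, we have
\[
m_{k+1}\leq\dim_z(S_a\cap S_z)\leq\dim_zS_a\leq\dim_qS_a=m_k\,.
\]
Here the first inequality holds because $(a,z)\in Y^{k+1}$, and the last by upper semicontinuity. Thus equality holds throughout. Extend $a$ to an $n$-tuple by repeating its last entry. This does not change $S_a$, so all these points $z$ lie in $W_a$.
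\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{t:2}}

({\it i\,})\,$\Longrightarrow$\,({\it ii\,}). By Lemma~\ref{lem:iso}\,(2), the ball $B$ contains an isotropic complex submanifold $Y$ of dimension $d$. Lemma~\ref{lem:catch} gives $a\in B^n$ such that $W_a\cap B$ contains a non-empty open subset of $Y$.

\smallskip

({\it ii\,})\,$\Longrightarrow$\,({\it i\,}). By Lemma~\ref{lem:in} and Remark~\ref{rem:complex}\,(2) and (3), a real $2d$-dimensional submanifold contained in $W_a$ lies in $\Ad$. So every ball centred at $p$ meets $\Ad$, and $p\in\Ad$ by Proposition~\ref{prop:closed}.
\qed

\subsection{Proof of Theorem~\ref{t:1}}

For $E\subset\R^m\times\R^N$ and $t\in\R^m$, write $E_t=\{x:(t,x)\in E\}$.

\begin{remark}
\label{rem:real}
We need three standard facts from real geometry.

(1) The closure of a semianalytic set is semianalytic \cite[Cor.\,2.8]{bm}.

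(2) A bounded semianalytic subset of $\R^m\times\R^N$ is a finite union of connected real analytic submanifolds, each semianalytic in $\R^m\times\R^N$, on each of which the projection to $\R^m$ has constant rank \cite[Lem.\,3.4]{bm}.

(3) If $E\subset\R^m\times\R^N$ is semialgebraic and $l\geq0$, then $\{t:\dim_\R E_t\geq l\}$ is semialgebraic \cite[Ch.\,4, (1.5)]{vdd}. Here $\dim_\R E_t\geq l$ holds exactly when $E_t$ contains a submanifold of dimension $l$.
\end{remark}

Since $X$ is closed in $\Omega$, it suffices to prove closedness and semianalyticity near an arbitrary point of $X$. Choose $U$ and $\vr$ as in \eqref{e:df} at this point, and let $V\Subset U$ be an open ball around it. Closedness is given by Proposition~\ref{prop:closed}.

By Lemma~\ref{lem:semi}, $W\cap V^{n+1}$ is a bounded semianalytic subset of $(\C^n)^n\times\C^n$. Write
\[
W\cap V^{n+1}=M_1\cup\dots\cup M_r
\]
as in Remark~\ref{rem:real}\,(2), for the projection $(a,z)\mapsto a$. By the rank theorem, the non-empty fibres $(M_i)_a$ are submanifolds of a dimension $e_i$ that does not depend on $a$. Let $G$ be the union of those $M_i$ for which $e_i\geq2d$. It is a semianalytic set.

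Let $B\subset V$ be an open ball, and let $a\in B^n$. Then $W_a\cap B$ is the union of the sets $(M_i)_a\cap B$. Finitely many submanifolds of dimension less than $2d$ cannot cover one of dimension $2d$. Hence $W_a\cap B$ contains a submanifold of dimension $2d$ if and only if $G_a\cap B\neq\varnothing$. By Theorem~\ref{t:2}, a point $p\in V$ therefore belongs to $\Ad$ if and only if $B^{n+1}$ meets $G$ for every open ball $B\subset V$ centred at $p$. In other words,
\[
\Ad\cap V=\{p\in V:\ (p,\dots,p)\in\overline G\,\}\,,
\]
where $\overline G$ is the closure of $G$. By Remark~\ref{rem:real}\,(1), this is the preimage of a semianalytic set under the diagonal map, and so it is semianalytic.

\smallskip

Now let $X$ be real algebraic, that is, the zero set in $\Omega$ of a real-valued polynomial $\vr(z,\overline z)$. Membership in $\Ad$ depends only on the germ of $X$, so it is enough to show that $\Ad$ is semialgebraic when $\Omega=U=\C^n$. Write $\B(z,\ve)$ for the open ball with centre $z$ and radius $\ve$. The set $E_{k,l}$ from the proof of Lemma~\ref{lem:semi} is defined by the condition
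\[
\forall\,\ve>0:\quad\dim_\R\bigl(S_a\cap\B(z,\ve)\bigr)\geq2l\,.
\]
It is semialgebraic, by Remark~\ref{rem:real}\,(3) and the Tarski--Seidenberg theorem. Hence so is $W$, by \eqref{e:W}. By Theorem~\ref{t:2}, the set $\Ad$ is defined by the condition
\[
\forall\,\ve>0\ \ \exists\,a\in\B(p,\ve)^n:\quad\dim_\R\bigl(W_a\cap\B(p,\ve)\bigr)\geq2d\,,
\]
and it is semialgebraic for the same reason.
\qed

\end{document}
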